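\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qd}{\Q^{(d)}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\zZ}[1]{\Z/#1\Z}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\cdef}[1]{\textsf{\textbf{#1}}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\lcm}{lcm}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{propx}[thmx]{Proposition}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
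\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Torsion over composita of fields of bounded degree]{Torsion of rational elliptic curves over the compositum of all number fields of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Qd$ be the compositum of all number fields of degree at most $d$. The torsion that an elliptic curve over $\Q$ can acquire over $\Qd$ was found by Mazur for $d=1$, by Laska--Lorenz and Fujita for $d=2$, and by Daniels--Lozano-Robledo--Najman--Sutherland for $d=3$. We treat general $d$.

For every $d$, we determine the primes that occur as the order of a torsion point. For every $d\geq 8$, we find the largest possible size of the torsion subgroup, and for every $d\geq 32$, we list all groups of odd order that embed in one. The results are unconditional. In particular, they do not depend on the answer to Serre's uniformity question.
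\end{abstract}
\maketitle

\section{\bf Introduction}
\label{sec:intro}

For a positive integer $d$, let $\Qd\subseteq\overline{\Q}$ be the field generated by all algebraic numbers of degree at most $d$. It is Galois over $\Q$, and of infinite degree once $d\geq 2$. Even so, a theorem of Daniels, Lozano-Robledo, Najman, and Sutherland \cite[Theorem 4.1]{DLNS} shows that
\[
B(d)\coloneqq\sup_{E/\Q}\ \#E(\Qd)_{\tors}
\]
is finite, where $E$ runs over all elliptic curves over $\Q$. The analogue of Mazur's torsion theorem over $\Qd$ therefore has a finite answer for each $d$. This answer is known for $d=1$ \cite{Mazur77}, for $d=2$ \cite{LaskaLorenz,Fujita04,Fujita05}, and for $d=3$ \cite{DLNS}, where $B(d)$ is $16$, $64$, and $324$, respectively. What is the answer for general $d$?

As $E(\Qd)$ is stable under $\Gal(\overline{\Q}/\Q)$, it can contain a point of prime order $p$ in two ways:
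\begin{enumerate}
\item The point generates the kernel of a rational $p$-isogeny.
\item The whole division field $\Q(E[p])$ lies in $\Qd$.
\end{enumerate}
The first possibility is controlled by Mazur's isogeny theorem. The second raises two difficulties. The possible Galois groups of $\Q(E[p])$ are not known, and a subfield of $\Qd$ need not be generated by its own subfields of degree at most $d$ (see \cite{GalGrizzard}).

\subsection*{Main contributions}
We avoid both difficulties by comparing an arbitrary curve with the curves that have complex multiplication (CM). For CM curves, we find a group theoretic condition that is necessary and sufficient for a torsion point to be defined over $\Qd$. We then show that for large $d$, the odd torsion of every non-CM curve, including any counterexample to Serre uniformity, fits inside the torsion of $y^2=x^3-x$. Three examples show what can happen.

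\begin{example}
Let $E\colon y^2=x^3+1$ and $K=\Q(\sqrt{-3})$. The prime $31$ splits in $K$, so $K(E[31])/K$ is abelian of exponent dividing $30$. Its quadratic subextensions are quartic fields. Its subextensions of degree $3$ and $5$ lie in a compositum of $K$ with cubic and quintic fields (Lemma \ref{lem:characters}). Thus $E[31]\subseteq E(\Q^{(5)})$, although a point of order $31$ on a rational elliptic curve always has degree at least $15$ \cite{LR}.
\end{example}

\begin{example}
There is a non-CM curve $E/\Q$ with a rational $37$-isogeny whose kernel is pointwise defined over a cyclic field of degree $12$. That field is the compositum of a cubic and a quartic field, so $E(\Q^{(4)})$ has a point of order $37$.
\end{example}

\begin{example}
Let $E\colon y^2=x^3-x$. The field $\Q^{(16)}$ contains $\zeta_{17}$, so the Weil pairing allows full $17$-torsion over it. However, $\Gal(\Q(E[17])/\Q)$ has an element of order $32$, which no quotient of a subgroup of a power of $S_{31}$ has. A point of order $17$ first appears on $E$ over $\Q^{(32)}$.
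\end{example}

\subsection*{Statement of results}
Throughout, we put
\[
L=L(d)\coloneqq\lcm(1,2,\dots,d),\qquad m_p=m_p(d)\coloneqq v_p(L).
\]
An integer divides $L$ exactly when each prime power dividing it is at most $d$. We let
\[
\cD\coloneqq\{-3,-4,-7,-8,-11,-12,-16,-19,-27,-28,-43,-67,-163\}
\]
be the set of discriminants of imaginary quadratic orders of class number one.

Our first result gives the torsion primes. Define $n(p)$ by
\[
\begin{array}{c|ccccccccc}
p & 2,3,5,7 & 11 & 13 & 17 & 19 & 37 & 43 & 67 & 163\\ \hline
n(p) & 1 & 5 & 3 & 8 & 9 & 12 & 21 & 33 & 81
\end{array}
\]
and, for all other primes, by
\[
n(p)\coloneqq
\begin{cases}
2(p-1) & \text{if } \left(\frac{D}{p}\right)=1 \text{ for some } D\in\cD,\\
p^2-1 & \text{otherwise.}
\end{cases}
\]

\begin{thmx}\label{thm:primes}
Let $d\geq 1$ and let $p$ be a prime. Some elliptic curve $E/\Q$ has a point of order $p$ over $\Qd$ if and only if $n(p)$ divides $L(d)$.
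\end{thmx}

The remaining results are expressed through thirteen explicit groups.

\begin{defn}\label{def:T}
Let $D\in\cD$. Put $n_D(2)=1$, and for an odd prime $p$ put
\[
n_D(p)\coloneqq
\begin{cases}
2(p-1) & \text{if } \left(\frac{D}{p}\right)=1,\\
p^2-1 & \text{if } \left(\frac{D}{p}\right)=-1,\\
p-1 & \text{if } p\mid D.
\end{cases}
\]
The pair $(p,D)$ is \cdef{defective} if $p\geq 7$ and $p\mid D$, or if it is one of $(2,-8)$, $(2,-16)$, $(3,-27)$. Let $T_D(d)$ be the finite abelian group whose $p$-primary part is
\[
\begin{cases}
0 & \text{if } n_D(p)\nmid L,\\
\zZ{p^{m_p}}\times\zZ{p^{m_p+1}} & \text{if } n_D(p)\mid L \text{ and $(p,D)$ is defective},\\
\zZ{p^{m_p+1}}\times\zZ{p^{m_p+1}} & \text{otherwise.}
\end{cases}
\]
\end{defn}

\begin{propx}\label{prop:CM}
Let $E/\Q$ have CM by the order of discriminant $D$. If $d\geq 8$, then $E(\Qd)_{\tors}\simeq T_D(d)$. If $4\leq d\leq 7$, then these two groups have isomorphic odd parts.
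\end{propx}

\begin{thmx}\label{thm:odd}
Let $d\geq 32$. A finite abelian group of odd order embeds in $E(\Qd)$ for some elliptic curve $E/\Q$ if and only if it embeds in $T_D(d)$ for some $D\in\cD$. More precisely, for every non-CM curve $E/\Q$, the odd part of $E(\Qd)_{\tors}$ embeds in $T_{-4}(d)$.
\end{thmx}

In particular, for $d\geq 32$, an odd integer $N$ is the order of a point over $\Qd$ on a rational elliptic curve if and only if there is a $D\in\cD$ such that $p^{k-1}n_D(p)\mid L(d)$ for every prime power $p^k$ exactly dividing $N$. The threshold $32$ cannot be lowered (Remark \ref{rem:sharp}).

\begin{thmx}\label{thm:bound}
For every $d\geq 8$, we have $B(d)=\max_{D\in\cD}\#T_D(d)$.
\end{thmx}

These results stop short of a list of all the groups $E(\Qd)_{\tors}$. We do not determine the $2$-primary torsion of non-CM curves, we do not decide which of the groups in Theorem \ref{thm:odd} occur as the entire odd part, and we do not compute $B(d)$ for $4\leq d\leq 7$.

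\subsection*{Overview of proofs}
The argument has four steps and needs no machine computation beyond what is contained in the results we cite.

\medskip
\noindent\underline{\sc Step 1}:
The group $\Gal(\Qd/\Q)$ embeds in a product of copies of $S_d$, so it inherits the identities satisfied by $S_d$ and its Sylow subgroups. We extract two of these (Lemma \ref{lem:laws}), which give necessary conditions for a torsion point to be defined over $\Qd$.

\medskip
\noindent\underline{\sc Step 2}:
For a CM curve, we show that the first condition is also sufficient. To do so, we factor each character of the Galois group of a division field over the CM field into characters that are cut out by numbers of degree at most $d$.

\medskip
\noindent\underline{\sc Step 3}:
For a non-CM curve and a large prime $p$, the mod $p$ image contains a non-split Cartan subgroup, whether or not it is all of $\GL_2(\F_p)$. This is at least as restrictive as anything that happens for $y^2=x^3-x$. Powers of the odd isogeny primes are handled with scalars for $p\geq 5$, and with a Frattini argument that reduces to $d=3$ for $p=3$.

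\medskip
\noindent\underline{\sc Step 4}:
A non-CM curve can exceed $y^2=x^3-x$ only at a few small primes, and only if $d$ is small or the curve has a rational isogeny. In both situations we find large primes at which it falls short by a greater factor.

\subsection*{Related results}
The fields $\Qd$ were studied by Bombieri--Zannier \cite{BZ} and Gal--Grizzard \cite{GalGrizzard}. The closest earlier work is \cite{DLNS}. Its authors consider the compositum of the fields of degree exactly $d$, which equals $\Qd$ if and only if $d\leq 4$ \cite{GalGrizzard}. Their finiteness proof combines the exponent of the Galois group with the Weil pairing and the classification of isogenies, and we reuse it in Lemma \ref{lem:structure}. Daniels \cite{DanielsD4} and Daniels--Derickx--Hatley \cite{DDH} classify torsion over the fields attached to the groups $D_4$ and $A_4$, and they use group identities to recognize subfields of such composita.

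For a single number field of degree $d$, torsion primes of rational elliptic curves were studied by Lozano-Robledo \cite{LR} and Gonz\'alez-Jim\'enez--Najman \cite{GJN}. In that setting, Breuer \cite{Breuer} showed that torsion grows faster on CM curves than on non-CM curves, and Corollary \ref{cor:growth} is an analogue of this over $\Qd$.

\subsection*{Outline of paper}
Section \ref{sec:prelim} states the known results that we need. Section \ref{sec:groups} gives necessary conditions and sufficient conditions for a field to lie in $\Qd$. We apply them to CM curves in Section \ref{sec:CM} and to non-CM curves in Section \ref{sec:nonCM}. Theorems \ref{thm:primes}, \ref{thm:odd}, and \ref{thm:bound} are proved in Section \ref{sec:proofs}, and Section \ref{sec:tables} records numerical values.

\subsection*{Conventions}

\subsubsection*{Groups}
We take $\overline{\Q}\subseteq\mathbb{C}$, write $G_F=\Gal(\overline{\Q}/F)$, and let $c\in G_\Q$ be complex conjugation. The Frattini subgroup of a pro-$p$ group $P$ is denoted by $\Phi(P)$. Characters are continuous, complex valued, and of finite order.

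\subsubsection*{Elliptic curves}
We write $\rho_{E,p}$ and $\rho_{E,p^\infty}$ for the mod $p$ and $p$-adic representations of $E/\Q$. A rational $r$-isogeny is an isogeny over $\Q$ whose kernel is cyclic of order $r$.

\section{\bf Preliminaries}
\label{sec:prelim}

\subsection{Isogenies and torsion over small fields}
We begin with the classification of isogenies and the known cases of our problem.

\begin{theorem}[Mazur \cite{Mazur78}, Kenku \cite{Kenku}]\label{thm:isog}
If $E/\Q$ has a rational $r$-isogeny, then $r\leq 163$.
\end{theorem}

\begin{theorem}[{\cite{Mazur77}, \cite{LaskaLorenz,Fujita04,Fujita05}, \cite[Theorem 1.8]{DLNS}}]\label{thm:small}
The primes that divide $\#E(\Qd)_{\tors}$ for some $E/\Q$ are $2,3,5,7$ if $d\leq 2$, and $2,3,5,7,13$ if $d=3$. No curve $E/\Q$ has a point of order $27$ over $\Q^{(3)}$.
\end{theorem}

\begin{theorem}[{\cite{LR}; see also the tables in \cite{GJN}}]\label{thm:kernel}
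Let $p\in\{11,17,19,37,43,67,163\}$. As $P$ runs over generators of kernels of rational $p$-isogenies of elliptic curves over $\Q$, the least value of $[\Q(P):\Q]$ is $(p-1)/2$ if $p\neq 37$, and is $12$ if $p=37$.
\end{theorem}

For such a point $P$, the extension $\Q(P)/\Q$ is cyclic of degree dividing $p-1$.

\subsection{Galois representations of non-CM curves}
The next statement combines work of Serre \cite{Serre72,Serre81}, Mazur \cite{Mazur78}, and Bilu--Parent--Rebolledo \cite{BPR} with two later results. Zywina \cite[Proposition 1.13]{Zywina} (see also \cite{LFL}) showed that a non-surjective image is the normalizer of a non-split Cartan subgroup or, when $p\equiv 2\pmod 3$, a subgroup of index $3$ in it. Furio--Lombardo \cite{FL} excluded the second case for $p>37$.

\begin{theorem}\label{thm:images}
Let $E/\Q$ be non-CM, and let $p\geq 19$ be a prime other than $37$. Then $\rho_{E,p}$ is irreducible. Its image contains a non-split Cartan subgroup if $p\notin\{23,29\}$, and it contains the subgroup of cubes of one if $p\in\{23,29\}$.
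\end{theorem}

\begin{theorem}[{Lemos \cite[Theorem 1.1]{Lemos}}]\label{thm:lemos}
If a non-CM curve $E/\Q$ has a rational $r$-isogeny for some $r>1$, then $\rho_{E,p}$ is surjective for all $p>37$.
\end{theorem}

\begin{theorem}[{Lombardo--Tronto \cite[Theorem 3.16]{LT}}]\label{thm:scalars}
If $E/\Q$ is non-CM and $p\geq 5$, then the image of $\rho_{E,p^\infty}$ contains every scalar in $1+p\Z_p$.
\end{theorem}

\subsection{Galois representations of CM curves}\label{subsec:CM}
Let $E/\Q$ have CM by the order $\cO$ of discriminant $D\in\cD$. Put $K=\Q(\sqrt{D})$ and $\cO_p=\cO\otimes\Z_p$, and write $u\mapsto\bar u$ for conjugation and $\Nm(u)=u\bar u$. As an $\cO$-module, $E_{\tors}\simeq K/\cO$. Since the trace dual of $\cO$ is $\sqrt{D}^{\,-1}\cO$, this module is isomorphic to $\Hom(\cO,\Q/\Z)$. Hence, if $\fn\subseteq\cO_p$ is an ideal of finite index, the group $E[\fn]$ of points of $E[p^\infty]$ killed by $\fn$ satisfies
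\begin{equation}\label{eq:dual}
E[\fn]\simeq\Hom(\cO_p/\fn,\Q/\Z)\simeq\cO_p/\fn\quad\text{as abelian groups.}
\end{equation}
The group $G_K$ acts on $E[p^\infty]$ through a homomorphism $\rho\colon G_K\to\cO_p^\times$. Because $E$ is defined over $\Q$, the action of $c$ is $\cO$-semilinear, and so
\begin{equation}\label{eq:conj}
\rho(c\sigma c^{-1})=\overline{\rho(\sigma)}\qquad(\sigma\in G_K).
\end{equation}

\begin{theorem}[{Stevenhagen \cite{Stevenhagen}; see \cite[Theorem 1.4]{BC}}]\label{thm:CMimage}
We have $\cO^\times\cdot\rho(G_K)=\cO_p^\times$.
\end{theorem}

\section{\bf Group theoretic criteria for containment in $\Qd$}
\label{sec:groups}

We first give two necessary conditions. Part (1) of the following lemma is standard.

\begin{lemma}\label{lem:laws}
Let $d\geq 1$.
\begin{enumerate}
\item For every $\sigma\in G_\Q$, the element $\sigma^{L}$ acts trivially on $\Qd$.
\item Let $p\leq d$ be prime and let $P$ be a pro-$p$ subgroup of $G_\Q$. For every $\sigma\in\Phi(P)$, the element $\sigma^{p^{m_p-1}}$ acts trivially on $\Qd$.
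\end{enumerate}
\end{lemma}

\begin{proof}
Let $\alpha$ have degree at most $d$. Its orbit under $\sigma$ has length at most $d$, which proves (1).

For (2), the orbit $P\alpha$ has size $p^j$ with $j\leq m_p$, and we may assume $j\geq 1$. The stabilizer of $\alpha$ in $P$ then lies in a maximal open subgroup $M$, which has index $p$ and contains $\Phi(P)$. The orbit of $\alpha$ under $\sigma$ has $p$-power length and is contained in $M\alpha$, a set of size $p^{j-1}$. Its length therefore divides $p^{m_p-1}$.
\end{proof}

In the other direction, an abelian extension of $\Q$ of exponent dividing $L$ lies in $\Qd$, since it is generated by its cyclic subfields of prime power degree. We need two non-abelian versions of this fact. The first is \cite[Theorem 3.6]{DLNS}, and we recall its short proof.

\begin{lemma}\label{lem:S3}
Let $F/\Q$ be a finite Galois extension whose group $G$ has a normal elementary abelian $3$-subgroup $V$ such that $G/V$ is an elementary abelian $2$-group. Then $F\subseteq\Q^{(3)}$.
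\end{lemma}

\begin{proof}
Let $W$ be a Sylow $2$-subgroup, so that $G=V\rtimes W$. The $\F_3$-vector space $V$ has a basis of common eigenvectors for $W$. Let $V_i$ be the span of all the basis vectors but the $i$-th. The subgroups $V_iW$ have index $3$, the subgroup $V$ is an intersection of subgroups of index at most $2$, and $V\cap\bigcap_iV_iW$ is trivial. So $F$ is generated by subfields of degree at most $3$.
\end{proof}

For the second version, let $K$ be an imaginary quadratic field and let $d\geq 2$. For a character $\varphi$ of $G_K$, let $K_\varphi$ be the fixed field of its kernel, and put $\varphi^c(\sigma)=\varphi(c\sigma c^{-1})$.

\begin{defn}
The character $\varphi$ is \cdef{$d$-bounded} if $K_\varphi\subseteq\Qd$.
\end{defn}

Since $K_{\varphi\varphi'}\subseteq K_\varphi K_{\varphi'}$, the $d$-bounded characters form a group.

\begin{lemma}\label{lem:characters}
A character $\varphi$ of $G_K$ of order $n$ is $d$-bounded in each of the following cases:
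\begin{enumerate}
\item $2n\leq d$;
\item $n\leq d$ and $\varphi^c$ is a power of $\varphi$;
\item $n$ is odd and divides $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
The field $K_\varphi$ has degree $2n$, which gives (1).

In case (2), the characters $\varphi$ and $\varphi^c$ have the same order and hence the same kernel. Thus $K_\varphi$ is stable under $c$. The subfield $K_\varphi\cap\mathbb{R}$ has degree $n$, and together with $K$ it generates $K_\varphi$.

In case (3), we may assume that $n$ is a prime power, so $n\leq d$. Both factors in $\varphi^2=(\varphi\varphi^c)(\varphi/\varphi^c)$ are $d$-bounded by (2), and $\varphi$ is a power of $\varphi^2$.
\end{proof}

\section{\bf Torsion over $\Qd$ --- CM setting}
\label{sec:CM}

In this section we prove Proposition \ref{prop:CM}, one prime at a time.

\subsection*{Notation}
We keep the notation of Subsection \ref{subsec:CM}. Fix a prime $p$, and assume that $d\geq 4$ if $p$ is odd and that $d\geq 8$ if $p=2$. In particular $12\mid L$. Let $\fn_p$ be the ideal of $\cO_p$ generated by the elements
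\[
u^{L}-1\quad\text{and}\quad\Nm(u)^{L/2}-1,\qquad u\in\cO_p^\times.
\]
It has finite index, as it contains $(1+p)^L-1$.

\begin{prop}\label{prop:fixed}
The $p$-primary part of $E(\Qd)_{\tors}$ is $E[\fn_p]$.
\end{prop}

\begin{proof}
Let $u\in\cO_p^\times$. By Theorem \ref{thm:CMimage}, there are $\sigma\in G_K$ and $\zeta\in\cO^\times$ with $\rho(\sigma)=\zeta u$. We have $\zeta^L=1$ and $\Nm(\zeta)=1$. Since $(\sigma c)^2=\sigma\cdot c\sigma c^{-1}$, equation \eqref{eq:conj} gives
\[
\rho(\sigma^L)=u^L,\qquad\rho\bigl((\sigma c)^L\bigr)=\Nm(u)^{L/2}.
\]
By Lemma \ref{lem:laws}(1), both $\sigma^L$ and $(\sigma c)^L$ fix $E(\Qd)$. Hence the $p$-primary torsion of $E(\Qd)$ is killed by $\fn_p$.

Conversely, $G_K$ acts on $E[\fn_p]$ through $(\cO_p/\fn_p)^\times$. We may assume $\fn_p\neq\cO_p$. It suffices to show that $\psi\circ\rho$ is $d$-bounded for every character $\psi$ of $\cO_p^\times$ that has prime power order and factors through $(\cO_p/\fn_p)^\times$. Put $\psi^c(u)=\psi(\bar u)$, so that $(\psi\circ\rho)^c=\psi^c\circ\rho$. The definition of $\fn_p$ gives $\psi^L=1$ and $(\psi\psi^c)^{L/2}=1$. If $\psi$ has odd order, Lemma \ref{lem:characters}(3) applies. Otherwise, with $m=m_2$, we have
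\begin{equation}\label{eq:two}
\psi^{2^{m}}=1,\qquad(\psi\psi^c)^{2^{m-1}}=1.
\end{equation}
Recall that $2^m\leq d$. There are three cases.

\medskip
\noindent\emph{Case 1: $p$ is odd and does not split in $K$.}
The group $\cO_p^\times$ is the product of a finite cyclic group and a pro-$p$ group, so its characters of $2$-power order form a cyclic group. Therefore $\psi^c$ is a power of $\psi$, and Lemma \ref{lem:characters}(2) applies.

\medskip
\noindent\emph{Case 2: $p$ is odd and splits in $K$.}
The norm maps $\cO_p^\times\simeq\Z_p^\times\times\Z_p^\times$ onto $\Z_p^\times$, so $\fn_p\neq\cO_p$ forces $p-1\mid L/2$. The order of $\psi$ is a power of $2$ dividing $p-1$, and so it is at most $2^{m-1}$. Lemma \ref{lem:characters}(1) applies.

\medskip
\noindent\emph{Case 3: $p=2$.}
Here $m\geq 3$. Write $\cO_2^\times\simeq\mu\times\Z_2^2$ with $\mu$ finite. As $[\Q_2(\zeta_8):\Q_2]=4$, the group $\mu$ has no element of order $8$. So $\psi=\psi_0\psi_1$, where $\psi_0^4=1$ and $\psi_1$ is trivial on $\mu$. The character $\psi_0\circ\rho$ is $d$-bounded by Lemma \ref{lem:characters}(1). Moreover $\psi_0$ satisfies \eqref{eq:two}, and hence so does $\psi_1$.

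By the first relation in \eqref{eq:two}, we can write $\psi_1(u)=\zeta_{2^m}^{\,x(u)}$ for a continuous homomorphism $x\colon\cO_2^\times\to\Z_2$. The second relation says that $x(u)+x(\bar u)$ is even for all $u$. Thus
\[
x_\pm(u)\coloneqq\frac{x(u)\pm x(\bar u)}{2}
\]
are homomorphisms to $\Z_2$ with sum $x$. The characters $\psi_\pm(u)=\zeta_{2^m}^{\,x_\pm(u)}$ have order at most $2^m$ and satisfy $\psi_\pm^c=\psi_\pm^{\pm1}$. By Lemma \ref{lem:characters}(2), both $\psi_\pm\circ\rho$ are $d$-bounded. Since $\psi=\psi_0\psi_+\psi_-$, this completes the proof.
\end{proof}

By \eqref{eq:dual} and Proposition \ref{prop:fixed}, the following computation finishes the proof of Proposition \ref{prop:CM}.

\begin{lemma}\label{lem:ideal}
The group $\cO_p/\fn_p$ is isomorphic to the $p$-primary part of $T_D(d)$.
\end{lemma}

\begin{proof}
Write $m=m_p$. In the definition of $\fn_p$, it is enough to let $u$ run over a set of generators of $\cO_p^\times$.

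\medskip
\noindent\emph{Odd $p\nmid D$.}
Here $\cO_p^\times\simeq(\cO/p\cO)^\times\times(1+p\cO_p)$. Suppose that $n_D(p)\nmid L$. If $p$ is inert, then $u^L-1$ is a unit for any $u$ that generates $\F_{p^2}^\times$. If $p$ is split, then $\Nm(u)^{L/2}-1$ is a unit whenever $\Nm(u)$ is a primitive root. So $\fn_p=\cO_p$.

Suppose that $n_D(p)\mid L$. Then $u^L=\Nm(u)^{L/2}=1$ for $u$ in the first factor. On the second factor, we have $(1+p\cO_p)^L=1+p^{m+1}\cO_p$ and $\Nm(u)^{L/2}\in1+p^{m+1}\Z_p$. So $\fn_p=p^{m+1}\cO_p$.

\medskip
\noindent\emph{Odd $p\mid D$.}
Here $p=3$ or $p\geq 7$. The ring $\cO_p=\Z_p\oplus\Z_p\sqrt{D}$ is local with maximal ideal $\fm=p\Z_p\oplus\Z_p\sqrt{D}$, and $\cO_p^\times=\mu_{p-1}\times(1+\fm)$. For $u\in\mu_{p-1}$ we have $\Nm(u)^{L/2}=u^L$. Thus $\fn_p=\cO_p$ if $p-1\nmid L$.

Assume $p-1\mid L$, so that only $u\in1+\fm$ matters. For these $u$ we have $\Nm(u)^{L/2}\in1+p^{m+1}\Z_p$. If $p\geq 7$, then $\cO_p$ is a discrete valuation ring with ramification index $2<p-1$. If $(p,D)=(3,-27)$, then $\fm=3\Z_3[\zeta_3]$. In both cases the logarithm identifies $1+p^i\fm$ with $p^i\fm$ for all $i\geq 0$. It follows that $\fn_p=p^m\fm$, with quotient $\zZ{p^{m+1}}\times\zZ{p^m}$. If $p=3$ and $D\in\{-3,-12\}$, then $\cO_3=\Z_3[\zeta_3]$ and $1+\fm=\mu_3\times(1+3\cO_3)$. Since $3\mid L$, we obtain $\fn_3=3^{m+1}\cO_3$.

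\medskip
\noindent\emph{The prime $p=2$.}
For $a\in\Z_2^\times$ we have $v_2(a^{L/2}-1)\geq m+1$, with equality when $a\equiv\pm3\pmod 8$. Some unit of $\cO_2$ has norm $\pm 3$ modulo $8$. Indeed, if $D$ is odd, then the norm is surjective on units. If $D$ is even, write $\cO_2=\Z_2[\theta]$ with $\theta^2=D/4$, and take $1+2\theta$ when $\theta^2$ is odd and $1+\theta$ when $D\in\{-8,-16\}$. So the elements $\Nm(u)^{L/2}-1$ generate $2^{m+1}\cO_2$.

As $(1+2\cO_2)^L\subseteq1+2^{m+1}\cO_2$, it remains to find $u^L$ modulo $2^{m+1}\cO_2$ for one generator $u$ of the cyclic group $(\cO/2\cO)^\times$.
\begin{itemize}
\item If $D$ is odd, then $u^3\in1+2\cO_2$, and so $u^L=(u^3)^{L/3}\equiv1$.
\item If $D\in\{-4,-12,-28\}$, we take $u=\theta$ and get $u^L=(D/4)^{L/2}\equiv1$.
\item If $D\in\{-8,-16\}$, we take $u=1+\theta$. Then $u^4$ equals $-7-4\theta$ or $-7-12\theta$, so $u^4\equiv1+4\theta\pmod{8\cO_2}$, and therefore $u^L\equiv1+2^m\theta$.
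\end{itemize}
Thus $\fn_2=2^{m+1}\cO_2$ in the first two cases, and $\fn_2=2^{m+1}\Z_2\oplus2^m\Z_2\theta$ in the third.
\end{proof}

\section{\bf Torsion over $\Qd$ --- non-CM setting}
\label{sec:nonCM}

\subsection*{Notation}
In this section $E/\Q$ is non-CM and $d\geq 4$. We write
\[
T\coloneqq E(\Qd)_{\tors}\simeq\zZ{N}\times\zZ{Nr}.
\]
The first lemma is the argument of \cite[Section 4]{DLNS}.

\begin{lemma}\label{lem:structure}
The curve $E$ has a rational $r$-isogeny, and so $r\leq 163$. If $p$ is an odd prime dividing $N$, then $p-1\mid L$ and $v_p(N)\leq m_p+1$. Also $v_2(N)\leq m_2+2$.
\end{lemma}

\begin{proof}
The subgroup $NT$ is cyclic of order $r$ and Galois stable, so Theorem \ref{thm:isog} applies. The Weil pairing gives $\zeta_N\in\Qd$. By Lemma \ref{lem:laws}(1), the exponent of $(\zZ{N})^\times$ divides $L$, and this gives the other claims.
\end{proof}

\begin{lemma}\label{lem:large}
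Let $p\geq 19$ be a prime other than $37$ that divides $\#T$. Then $p^2-1\mid L$. If in addition $\rho_{E,p}$ is surjective, then $p\leq d$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:images}, the module $E[p]$ is irreducible, so $E[p]\subseteq T$. The exponent of the image of $\rho_{E,p}$ therefore divides $L$. A non-split Cartan subgroup is cyclic of order $p^2-1$, which proves the first claim for $p\notin\{23,29\}$. For these two primes, we find that $(p^2-1)/3$ divides $L$. This number is prime to $3$ and $3\mid L$, so again $p^2-1\mid L$. Finally, $\GL_2(\F_p)$ has an element of order $p$.
\end{proof}

Lemma \ref{lem:structure} leaves room for points of order larger than $p^{m_p+1}$ when $E$ has a rational $p$-isogeny. We now rule these out for odd $p$.

\begin{prop}\label{prop:exponent}
For every odd prime $p$, the $p$-primary part of $T$ is killed by $p^{m_p+1}$.
\end{prop}

\begin{proof}
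If $E$ has no rational $p$-isogeny, then $p\nmid r$ and Lemma \ref{lem:structure} suffices. So suppose that it has one.

If $p\geq 5$, Theorem \ref{thm:scalars} provides $\sigma\in G_\Q$ that acts on $E[p^\infty]$ as $1+p$. Since $\sigma^L$ fixes $T$, the $p$-primary part of $T$ is killed by $(1+p)^L-1$, which has valuation $m_p+1$.

Now let $p=3$, and write $m=m_3\geq1$. Choose a basis in which the image $G$ of $\rho_{E,3^\infty}$ is upper triangular modulo $3$. The elements of $G$ that are unipotent modulo $3$ form a normal Sylow pro-$3$ subgroup $P_0$, and $G/P_0$ embeds in $\F_3^\times\times\F_3^\times$. The subgroup $\Phi(P_0)$ is open and normal in $G$. By Lemma \ref{lem:S3}, the extension of $\Q$ with group $G/\Phi(P_0)$ lies in $\Q^{(3)}$. Theorem \ref{thm:small} now shows that
\begin{equation}\label{eq:nine}
\text{every point of $E[3^\infty]$ fixed by $\Phi(P_0)$ is killed by $9$.}
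\end{equation}

Let $Q\in T$ have $3$-power order, and let $g\in\Phi(P_0)$. A Sylow pro-$3$ subgroup $P$ of $G_\Q$ maps onto $P_0$, so $\Phi(P)$ maps onto $\Phi(P_0)$. By Lemma \ref{lem:laws}(2), the element $g^{3^{m-1}}$ fixes $Q$.

The reduction of $P_0$ modulo $3$ has order $1$ or $3$, so $g\equiv I\pmod 3$. For any matrix $h\equiv I\pmod 3$ we have $h^3-I=(I+h+h^2)(h-I)$ with $I+h+h^2\equiv3I\pmod 9$. By induction,
\[
g^{3^{m-1}}-I=3^{m-1}\,U\,(g-I)\quad\text{for some } U\in\GL_2(\Z_3).
\]
Hence $g$ fixes $3^{m-1}Q$. This holds for all $g\in\Phi(P_0)$, so \eqref{eq:nine} gives $3^{m+1}Q=0$.
\end{proof}

At the prime $2$, we prove the same bound in the absence of an isogeny.

\begin{prop}\label{prop:two}
If $E$ has no rational $2$-isogeny, then $v_2(N)\leq m_2+1$.
\end{prop}

\begin{proof}
Write $m=m_2$. By Lemma \ref{lem:laws}(1), it suffices to find $g$ in the image of $\rho_{E,2^\infty}$ with $g^L\not\equiv I\pmod{2^{m+2}}$. The image of $\rho_{E,2}$ is isomorphic to $S_3$ or to $\zZ{3}$.

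Suppose that it is $S_3$. A group is never the union of two proper subgroups, so we may choose $g$ that has order $2$ modulo $2$ and satisfies $\det g\equiv\pm3\pmod 8$. Then $v_2(\det g^L-1)=m+2$. Assume that $g^L=I+2^{m+2}A$ with $A\in M_2(\Z_2)$. As $g$ is not scalar modulo $2$, the submodule $\Z_2[g]=\Z_2I\oplus\Z_2g$ is saturated in $M_2(\Z_2)$, and so it contains $A$. Both $I$ and $g$ have even trace, so $A$ has even trace. This gives $\det g^L\equiv1\pmod{2^{m+3}}$, a contradiction.

Suppose that it is $\zZ{3}$. Then $c$ acts trivially on $E[2]$, so $\rho_{E,2^\infty}(c)=I-2e$ with $e\in M_2(\Z_2)$. This matrix is an involution of determinant $-1$, so $e$ is an idempotent of rank one. Choose $t$ in the image with order $3$ modulo $2$, and put
\[
e'=tet^{-1},\qquad g=(I-2e)(I-2e')=I+2A.
\]
Then $A\equiv e+e'\pmod 2$, and $A$ has even trace.

We claim that $A$ is not idempotent modulo $2$. Otherwise $A\equiv 0$ or $A\equiv I$, that is, $e'\equiv e$ or $e'\equiv I-e$. In either case $t^2$ commutes with $e$ modulo $2$, and so it preserves a line in $E[2]$. This is impossible for an element of order $3$, which proves the claim. It follows that $g^2=I+4A'$ with $A'=A+A^2\not\equiv0\pmod 2$. Therefore $g^L\equiv I+2^{m+1}A'\not\equiv I\pmod{2^{m+2}}$.
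\end{proof}

\section{\bf Proofs of the main theorems}
\label{sec:proofs}

We will use that $n_D(p)$ divides $p^2-1$ for all $D$ and all odd $p$, together with the following values.
\begin{equation}\label{eq:values}
\begin{array}{c|ccccccc}
p & 3 & 5 & 7 & 11 & 13 & 17 & 37\\ \hline
n_{-4}(p) & 8 & 8 & 48 & 120 & 24 & 32 & 72
\end{array}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:primes}]
For $d\leq 3$ this is Theorem \ref{thm:small}, which also settles the primes $2,3,5,7,13$ for all larger $d$. Assume $d\geq 4$.

Let $p\in\{11,17,19,37,43,67,163\}$. By Theorem \ref{thm:kernel}, some curve has a point of order $p$ over a cyclic field of degree $n(p)$, and this field lies in $\Qd$ if $n(p)\mid L$. For the converse, we may assume $p\neq37$ because $12\mid L$. Let $P\in E(\Qd)$ have order $p$. If $E[p]\subseteq E(\Qd)$, then $\zeta_p\in\Qd$ and $p-1\mid L$. If not, then $\langle P\rangle$ is Galois stable, and $\Q(P)$ is a cyclic subfield of $\Qd$ of degree $p-1$ or $(p-1)/2$ by Theorem \ref{thm:kernel}. In both cases $n(p)=(p-1)/2$ divides $L$.

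Every remaining prime $p$ is at least $23$, differs from $37$, and divides no $D\in\cD$. By definition, $n(p)$ divides every $n_D(p)$ and equals one of them. By Proposition \ref{prop:CM}, a point of order $p$ therefore occurs on a CM curve if and only if $n(p)\mid L$. If one occurs on a non-CM curve, then $p^2-1\mid L$ by Lemma \ref{lem:large}, and so $n(p)\mid L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:odd}]
By Proposition \ref{prop:CM}, it is enough to prove the last assertion. Let $E$ be non-CM and let $p$ be an odd prime dividing $\#E(\Qd)_{\tors}$. Then $n_{-4}(p)\mid L$. For the primes in \eqref{eq:values} this holds because $d\geq 32$, and for the others it follows from Lemma \ref{lem:large}. No pair $(p,-4)$ is defective, so the $p$-primary part of $T_{-4}(d)$ is $(\zZ{p^{m_p+1}})^2$. By Proposition \ref{prop:exponent}, the $p$-primary torsion of $E(\Qd)$ embeds in this group.
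\end{proof}

\begin{remark}\label{rem:sharp}
For $8\leq d\leq 31$, the group $\zZ{17}$ occurs by Theorem \ref{thm:primes}. It embeds in no $T_D(d)$, since $32\mid n_D(17)$ for all $D\in\cD$. So Theorem \ref{thm:odd} fails for each of these $d$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
We have $T_{-4}(d)\simeq(\zZ{N_1})^2$, where $N_1$ is the product of $p^{m_p+1}$ over the primes with $n_{-4}(p)\mid L$. Let $E$ be non-CM, with $N$ and $r$ as in Section \ref{sec:nonCM}. By Proposition \ref{prop:CM}, it suffices to prove that $rN^2\leq N_1^2$.

Let $p$ be an odd prime dividing $N$, so that $p-1\mid L$. Note that $840\mid L$. If $p$ is not listed in \eqref{eq:values}, then $p\mid N_1$ by Lemma \ref{lem:large}. The primes $3,5,11,13$ always divide $N_1$. If $p=37$, then $36\mid L$ gives $72\mid L$, so $p\mid N_1$. The prime $7$ divides $N_1$ once $d\geq16$. If $p=17$, then $d\geq 16$, and $p\mid N_1$ once $d\geq32$. Put
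\[
b=\begin{cases}
7^2 & \text{if } 8\leq d<16,\\
17^2 & \text{if } 16\leq d<32,\\
1 & \text{if } d\geq 32.
\end{cases}
\]
By Lemma \ref{lem:structure}, we have $N\mid 2bN_1$. Consequently, if $q$ is a product of distinct primes that divide $N_1$ but not $N$, then $qN\leq2bN_1$. Since $r<13^2$, we are done whenever we can find such a $q$ with
\begin{equation}\label{eq:gain}
q\geq 26\,b.
\end{equation}

\medskip
\noindent\emph{Case 1: $d<32$.}
Take $q=61\cdot421$ if $d<16$, and $q=281\cdot421$ otherwise. The primes $p=61,281,421$ are $1$ modulo $4$ and have $2(p-1)=120,560,840$, so the factors of $q$ divide $N_1$. The numbers $p+1$ are divisible by the primes $31,47,211$, respectively, so by Lemma \ref{lem:large} the factors of $q$ do not divide $N$. As $q\geq 25681>26\cdot17^2$, the inequality \eqref{eq:gain} holds.

\medskip
\noindent\emph{Case 2: $d\geq32$ and $E$ has a rational isogeny of prime degree.}
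We claim that $N_1$ has a prime factor $q>\max(d,37)$. If $d<421$, take $q=421$. For larger $d$ we use Molsen's theorem \cite{Molsen} that, for every integer $d\geq118$, the interval $(d,4d/3]$ contains a prime $q\equiv1\pmod{12}$. Each prime power dividing $2(q-1)$ is then at most $2(q-1)/3<d$, so $q\mid N_1$. This proves the claim. By Theorem \ref{thm:lemos}, the representation $\rho_{E,q}$ is surjective, and so $q\nmid N$ by Lemma \ref{lem:large}. Again \eqref{eq:gain} holds.

\medskip
\noindent\emph{Case 3: $d\geq32$ and $E$ has no rational isogeny of prime degree.}
Here $r=1$ and $b=1$. Proposition \ref{prop:two} improves $N\mid2N_1$ to $N\mid N_1$, which gives $rN^2\leq N_1^2$.
\end{proof}

We end by observing that the growth of the torsion in $d$ detects complex multiplication.

\begin{corollary}\label{cor:growth}
Let $E/\Q$ be an elliptic curve. As $d\to\infty$, the ratio $d^{-1}\log\#E(\Qd)_{\tors}$ stays bounded if $E$ is non-CM and tends to infinity if $E$ has CM.
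\end{corollary}

\begin{proof}
If $E$ is non-CM, then $\rho_{E,p}$ is surjective for all large $p$ \cite{Serre72}. For large $d$, Lemmas \ref{lem:structure} and \ref{lem:large} then give $N\mid2L^2$, and $\log L=O(d)$.

Suppose that $E$ has CM by the order of discriminant $D$, and fix a positive multiple $M$ of $4D$. Every prime $p=Mk+1$ with $1\leq k\leq d$ has $n_D(p)=2Mk$. This number divides $L$ unless $k$ is divisible by a power of a prime factor of $M$ that exceeds $d/(2M)$, and for each prime factor of $M$ there are at most $2M$ such $k$. Proposition \ref{prop:CM} and the prime number theorem in arithmetic progressions now give
\[
\liminf_{d\to\infty}\ d^{-1}\log\#E(\Qd)_{\tors}\geq 2\prod_{\ell\mid M}(1-1/\ell)^{-1},
\]
where $\ell$ runs over primes. The right side is unbounded as $M$ varies.
\end{proof}

\section{\bf Appendix --- Tables}
\label{sec:tables}

The table lists, for $d\leq 12$, the primes that occur as the order of a point over $\Qd$ and for no smaller value of $d$. It is read off from Theorem \ref{thm:primes}. No new prime appears for $d=2,6,10,12$.

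\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|l|}\hline
$d$ & $L(d)$ & \textsc{New torsion primes}\\\hline\hline
1 & 1 & $2,\ 3,\ 5,\ 7$\\
3 & 6 & $13$\\
4 & 12 & $37$\\
5 & 60 & $11,\ 31$\\
7 & 420 & $43,\ 71,\ 211$\\
8 & 840 & $17,\ 29,\ 61,\ 421$\\
9 & 2520 & $19,\ 127,\ 181,\ 631$\\
11 & 27720 & $23,\ 67,\ 199,\ 331,\ 397,\ 463,\ 661,\ 991,\ 2311,\ 4621$\\\hline
\end{tabular}
\end{center}
\medskip

For $d=8$, the maximum in Theorem \ref{thm:bound} is attained at $D=-3$, and
\[
B(8)=\bigl(2^4\cdot3^2\cdot5^2\cdot7^2\cdot11\cdot13\cdot29\cdot31\cdot43\cdot61\cdot211\cdot421\bigr)^2.
\]

\end{document}
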